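# Sharp convergence rates for non-Markovian stochastic control on the Brownian hitting-time skeleton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leão, Ohashi and de Souza solve non-Markovian control problems by dynamic programming along the successive times at which the driving Brownian motion moves by $\epsilon$. Their error bound is explicit only when the control acts on the drift alone and a convexity condition holds. We prove explicit rates with controlled, possibly degenerate diffusion and without convexity. For Lipschitz data, their schemes for path-dependent SDEs, SDEs driven by fractional Brownian motion and rough volatility models have the optimal orders $\epsilon^{1/2}$, $\epsilon^{H}$ and $\epsilon^{\frac12\wedge 2H}$. A vanishing proportion of additional steps improves these to $\epsilon\log(1/\epsilon)$, $\epsilon^{2H}\log^{H+1/2}(1/\epsilon)$ and $\epsilon^{2H}$, which are again optimal, except possibly for the first logarithm. The main tool is a coupling of an arbitrary controlled Itô process with one that switches only on the skeleton. It also applies to controlled Volterra equations. Finally, we show that the abstract hypotheses of the original theorem imply no rate.

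## 1. Introduction

Let $B$ be a $d$-dimensional Brownian motion, let $X^u$ be a continuous process on $[0,T]$ depending on a control $u$, and let $\xi$ be a $\gamma$-Hölder functional of the path. Consider the problem

$$V=\sup_u J(u),\qquad J(u)=\mathbb E\,\xi(X^u).\tag{1.1}$$

A numerical method for (1.1) should approximate $V$ and should deliver a control that is nearly optimal for the original dynamics. Leão, Ohashi and de Souza [12] introduced a method that does both for non-Markovian and non-semimartingale states. The controller observes $B$, and changes its action, only at the successive times at which $B$ moves by $\epsilon_k$. This paper determines how accurate that method is.

### 1.1. Review of literature

For Markovian problems on a deterministic grid of step $h$, Krylov [9] proved that piecewise constant policies lose $O(h^{1/6})$. Jakobsen, Picarelli and Reisinger [6] improved this to $O(h^{1/4})$. For path-dependent payoffs, Dolinsky [3] and Tan [15] obtained rates when the coefficients do not depend on the state. Bokanowski, Chassagneux, Li and Reisinger [1] recently proved the order $h^{1/4}$ for path-dependent McKean–Vlasov control, with uncontrolled diffusion and a convexity condition; see also [10]. When comparing with these results, $h$ corresponds to $\epsilon_k^2$.

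The main theorem of [12, Section 4.2] bounds the error of the discrete value $V_k$ by

$$|V-V_k|\le C\big\{h_k^\gamma+L_\delta^\gamma\,\epsilon_k^{\gamma\beta}\big\}+\delta,\qquad \delta>0,\quad 0<\beta<1.\tag{1.2}$$

Here $h_k$ is the strong error of the scheme, and $L_\delta$ is the Lipschitz constant of some $\delta$-optimal control. Since $L_\delta$ is unknown, (1.2) gives no rate, and the explicit rate is left open there. In [12, Section 4.3], $L_\delta$ is removed when only the drift is controlled and the attainable drifts form a convex set. The discretization of fractional Brownian motion (FBM) comes from [13]. The later work [11] studies the error of solving the discrete problem by Monte Carlo learning.

### 1.2. Main setup and contributions

Write $X_t$ for the path stopped at $t$, and let $B_H,W_H$ denote FBMs with $0<H<\frac12$. The three models of [12] are

$$dX=\alpha(t,X_t,u)\,dt+\sigma(t,X_t,u)\,dB,\tag{I}$$

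$$dX=\alpha(t,X_t,u)\,dt+\varsigma\,dB_H,\tag{II}$$

$$dX=X\mu(u)\,dt+X\vartheta(Z,u)\,dB^1,\qquad dZ=\varsigma\,dW_H-\beta Z\,dt.\tag{III}$$

Put $\epsilon=\epsilon_k$ and $\ell=\log(1/\epsilon)$. The schemes of [12] use $e(k,T)\asymp\epsilon^{-2}$ steps. We also consider $e^+(k,T)=e(k,T)+\lceil\ell/\epsilon\rceil$ steps. For coefficients that are Lipschitz in time, both the error in the value and the loss of the computed control are $O(a_k^\gamma)$, with $a_k$ as follows.

| Model | [12]: drift control and convexity | $e(k,T)$ steps | $e^+(k,T)$ steps |
|---|---|---|---|
| (I) | $\epsilon^{\frac12-}$ | $\epsilon^{1/2}$ | $\epsilon\,\ell$ |
| (II) | $\epsilon^{H-}$ | $\epsilon^{H}$ | $\epsilon^{2H}\ell^{H+1/2}$ |
| (III) | $\epsilon^{H-}$ | $\epsilon^{\frac12\wedge2H}$ | $\epsilon^{2H}$ |

*Table 1. A minus sign in an exponent means an arbitrarily small loss.*

The last two columns allow control of the diffusion. They require no convexity, no ellipticity and no continuity in the action. Their entries are optimal, with one exception: we do not know whether the factor $\ell$ is needed in (I). We remove it for bounded Markovian coefficients.

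These bounds follow from Theorem 4.1, which replaces the unknown terms in (1.2) by an explicit rate for a class of controlled Volterra equations. Some such structure is necessary (Proposition 4.6).

The proof does not approximate the optimal control by a regular one. It samples the control at the points of an auxiliary clock, and uses each sampled action for one skeleton step of a second Brownian motion. The clock is tuned so that the offset between the two systems has the same law at all times. The steps are not Gaussian, and for $d=1$ they live on a lattice. Choosing a band-limited law for the offset makes the tuning exact nevertheless.

Several ingredients are borrowed. Averaging over a small space-time offset is the idea behind Krylov's shaking of coefficients [9]. Preserving a conditional law is an intertwining in the sense of [14, 2]. Poisson clocks with tilted intensity appear in control randomization [8], and the change of measure is the reference probability method of filtering.

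Sections 2 and 3 describe the models and the schemes. Section 4 states the results and proves the main theorem. Section 5 estimates the strong errors, and Section 6 proves the lower bounds. Appendix A contains auxiliary estimates, and Appendix B constructs the coupling.

## 2. Controlled stochastic processes

### 2.1. Notation

We work on Wiener space with its augmented filtration $\mathbb F=(\mathcal F_t)$. Vectors and matrices carry the maximum norm. For a path $x$, set $x_t=x(t\wedge\cdot)$, $\|x\|_\infty=\sup_{[0,T]}|x|$, and

$$\operatorname{osc}(x;I)=\sup_{s,t\in I\cap[0,T]}|x(t)-x(s)|,\qquad w_x(h)=\sup_t\operatorname{osc}(x;[t,t+h]).$$

We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, and $\|X\|_{\infty,p}$ for the $L^p$ norm of $\|X\|_\infty$. All statements concern sufficiently large $k$. The constants $c,C$, and those implicit in $\lesssim$, do not depend on $k$ or on the control.

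### 2.2. Controlled Wiener functionals

A control is a predictable process with values in a Borel subset $\mathbb A$ of a Euclidean space. For a matrix-valued kernel $K$, consider

$$X^u(t)=x_0+\int_0^tK(t,s)\,dY^u(s),\qquad dY^u=\alpha(t,X^u_t,u(t))\,dt+\sigma(t,X^u_t,u(t))\,dB,\tag{2.1}$$

with $Y^u(0)=0$.

**Assumption (A1).** The payoff is a measurable functional on càdlàg paths. For some $\gamma\in(0,1]$, it satisfies $|\xi(x)-\xi(x')|\le\|\xi\|\,\|x-x'\|_\infty^\gamma$.

**Assumption (C1).** For some $\theta\in(0,1]$, each $f\in\{\alpha,\sigma\}$ is measurable and satisfies $|f(t,x,a)|\le C(1+\|x_t\|_\infty)$ and

$$|f(t,x,a)-f(t',x',a)|\le C\|x_t-x'_{t'}\|_\infty+C(1+\|x_t\|_\infty+\|x'_{t'}\|_\infty)|t-t'|^\theta .$$

**Assumption (K1).** We have $K(t,s)=0$ for $s\ge t$, and one of the following holds.

- $H=\frac12$, and $K$ is constant on $\{s<t\}$.
- $0<H<\frac12$, $K$ is Borel and is $C^1$ in $s\in(0,t)$, and, with $v=s\wedge(t-s)$,

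$$\int_0^T|K(t,s)-K(t',s)|^2ds\le C|t-t'|^{2H},\qquad |K(t,s)|+v|\partial_sK(t,s)|\le Cv^{H-1/2}.$$

Equation (2.1) is then well posed (Lemma A.3). The next assumption is optional. Let $\mathcal I$ index the rows of $K$ that are constant on $\{s<t\}$ if $H<\frac12$, and let $\mathcal I=\emptyset$ if $H=\frac12$. Set

$$|x|_t=|x(t)|+\int_0^t|x(s)|\,ds+\max_{i\in\mathcal I}\|x^i_t\|_\infty .$$

**Assumption (P1).** Each $f\in\{\alpha,\sigma\}$ is bounded and satisfies $|f(t,x,a)-f(t,x',a)|\le C|x-x'|_t$. Moreover, $|\xi(x)-\xi(x')|\le\|\xi\|\,|x-x'|_T^\gamma$.

Recall that $B_H(t)=\int_0^tK_H(t,s)\,dB(s)$, where $K_H=K_1+K_2$ and

$$K_1=c_H\Big(\frac st\Big)^{\frac12-H}(t-s)^{H-\frac12},\qquad K_2=c_H\big(\tfrac12-H\big)s^{H-\frac12}\int_1^{t/s}v^{H-\frac32}(v-1)^{H-\frac12}dv .$$

Differentiation gives

$$|\partial_sK_1|\lesssim(t-s)^{H-\frac32}+\frac{K_1}s,\qquad|\partial_sK_2|\lesssim s^{H-\frac32}+\frac{K_1}s,\qquad\int_0^t\frac{K_1}{s}\,ds=Ct^{H-\frac12}.\tag{2.2}$$

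In particular, $K_H$ satisfies (K1).

In (I) and (II) we assume (C1). Model (I) is (2.1) with $K$ the identity and $H=\frac12$. The scalar model (II) is (2.1) with $K=(1,\varsigma K_H)$ and $Y=(\int\alpha\,dt,B)$.

In (III) we take $d=2$ and $x_0>0$, and $W_H$ is built from $\varrho B^1+\sqrt{1-\varrho^2}B^2$. The functions $\mu,\vartheta$ are bounded and Borel, and $\vartheta$ is Lipschitz in $z$ uniformly in $a$. We have

$$Z(t)=e^{-\beta t}z_0+\varsigma W_H(t)-\beta\varsigma\int_0^te^{-\beta(t-s)}W_H(s)\,ds.\tag{2.3}$$

Hence $(\log X,W_H)$ solves (2.1) with $K=\operatorname{diag}(1,K_H)$. Its coefficients satisfy (C1) with $\theta=1$, and they satisfy (P1).

## 3. The skeleton and controlled imbedded discrete structures

The objects of this section, apart from $e^+(k,T)$ and $\mathcal E_k$, come from [12].

### 3.1. The underlying skeleton

Set $T_0=0$ and $T_n=\inf\{t>T_{n-1}:|B(t)-B(T_{n-1})|=\epsilon\}$. The skeleton increments

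$$\zeta_n=(\tau_n,\eta_n)=(T_n-T_{n-1},\,B(T_n)-B(T_{n-1}))$$

are i.i.d. copies of $(\epsilon^2\tau,\epsilon B(\tau))$, where $\tau$ is the exit time from $(-1,1)^d$. This time has a finite exponential moment. Put $\chi=\mathbb E\tau$ and $e(k,T)=\lceil T/(\chi\epsilon^2)\rceil$. We denote by $\bar t\le t<t^+$ the consecutive skeleton times around $t$.

A *step control* $\phi$ equals $\phi_{n-1}$ on $(T_{n-1},T_n]$, where $\phi_{n-1}$ is a Borel function of $\zeta_1,\dots,\zeta_{n-1}$. Let $\overline V_k$ be the supremum of $J$ over step controls.

### 3.2. The discrete problems

A *controlled imbedded discrete structure* with $m$ steps assigns to each step control a process $X^{k,\phi}$ that jumps only at $T_1,\dots,T_m$. Its $n$-th jump is a Borel function of $\zeta_1,\dots,\zeta_n$ and $\phi_0,\dots,\phi_{n-1}$. Taking suprema over all step controls, set

$$J_k(\phi)=\mathbb E\,\xi(X^{k,\phi}),\qquad V_k=\sup_\phi J_k(\phi),\qquad h_k=\sup_\phi\mathbb E\|X^{k,\phi}-X^\phi\|_\infty .$$

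The backward recursion of [12, Section 4.1] computes $V_k$ and nearly optimal controls for $J_k$.

**Definition 3.1.** The *error* $\mathcal E_k$ is the smallest number such that $|V-V_k|\le\mathcal E_k$ and, for every $\delta>0$ and every step control,

$$J_k(\phi)\ge V_k-\delta\quad\Longrightarrow\quad J(\phi)\ge V-\delta-\mathcal E_k .$$

By (A1) and Jensen's inequality, $|J-J_k|\le\|\xi\|h_k^\gamma$ on step controls. Therefore

$$\max\{|V-V_k|,\,V-\overline V_k\}\le\mathcal E_k\le V-\overline V_k+2\|\xi\|h_k^\gamma.\tag{3.1}$$

The Euler schemes are $X^{k,\phi}=\mathbb X(\cdot\wedge T_m)$. Here $\mathbb X(0)=x_0$, and the jump of $\mathbb X$ at $T_n$ is, in the three models respectively,

$$\begin{aligned}
&\alpha(T_{n-1},\mathbb X_{T_{n-1}},\phi_{n-1})\tau_n+\sigma(T_{n-1},\mathbb X_{T_{n-1}},\phi_{n-1})\eta_n,\\
&\alpha(T_{n-1},\mathbb X_{T_{n-1}},\phi_{n-1})\tau_n+\varsigma\{B_H^k(T_n)-B_H^k(T_{n-1})\},\\
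&\mathbb X(T_{n-1})\{\mu(\phi_{n-1})\tau_n+\vartheta(Z^k(T_{n-1}),\phi_{n-1})\eta_n^1\}.
\end{aligned}$$

The discrete FBM is

$$B_H^k(t)=\int_0^{\bar t}\partial_sK_1(\bar t,s)[B(\bar t)-B(s^+)]\,ds-\int_0^{\bar t}\partial_sK_2(\bar t,s)B(\bar s)\,ds .\tag{3.2}$$

The process $W_H^k$ is defined in the same way, and

$$Z^k(t)=e^{-\beta\bar t}z_0+\varsigma W_H^k(t)-\beta\varsigma\int_0^{\bar t}e^{-\beta(\bar t-\bar s)}W_H^k(s)\,ds .$$

## 4. Main results

### 4.1. Convergence of optimal values

**Theorem 4.1.** *Let $X$ be given by (2.1), and assume (A1), (C1) and (K1). Then*

$$0\le V-\overline V_k\lesssim\|\xi\|\,r_k^\gamma,\qquad r_k=\epsilon^{2H}\ell^{H+1/2}+\epsilon^{2\theta}.\tag{4.1}$$

*If (P1) also holds, or if $X$ is model (III) and (A1) holds, then (4.1) is true with $r_k=\epsilon^{2H}+\epsilon^{2\theta}$. In each case, every controlled imbedded discrete structure satisfies*

$$\mathcal E_k\lesssim\|\xi\|\,(r_k+h_k)^\gamma.\tag{4.2}$$

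The implicit constants depend only on $T$, $x_0$, the dimensions and the constants in the assumptions. The proof rests on the following coupling, which is constructed in Appendix B.

**Proposition 4.2.** *Let $b,g$ be predictable processes on $[0,\infty)$, with values in $\mathbb R^q$ and $\mathbb R^{q\times d}$ and with entries bounded by one. Let $N\ge2$ be an integer. Some probability space carries a Brownian motion $B'$ with skeleton $(T_n')$, a uniform variable $\upsilon$ independent of $B'$, a process $B$ with Wiener law, and random times $S_n\uparrow\infty$, with the following properties.*

*(a) The time $S_n$ and the stopped path $B_{S_n}$ are Borel functions of $\upsilon$ and the first $n-1$ skeleton increments of $B'$.*

*(b) Put $S(0)=0$ and $S(r)=S_n$ for $r\in(T'_{n-1},T'_n]$. Evaluate $b,g$ along $B$, and set*

$$U=\int_0^\cdot b\,dt+\int_0^\cdot g\,dB,\qquad\hat U=\int_0^\cdot b(S(r))\,dr+\int_0^\cdot g(S(r))\,dB'(r).$$

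*Then, with $C=C(q,d)$ and for all $r\ge0$,*

$$\|\hat U(r)-U(r)\|_N\le CN\epsilon,\qquad\|S(r)-r\|_N\le CN\epsilon^2.\tag{4.3}$$

The process $U$ is defined in the filtration of $B$, and $\hat U$ in that of $(\upsilon,B')$. Throughout, we use versions of predictable processes that are predictable for the raw filtration. Their value at time $t$ is then a Borel function of $(t,B_t)$.

**Proof of Theorem 4.1.** By (3.1), it suffices to prove (4.1). Fix a control $u$ and an integer $p>4/H$, and write $X=X^u$, $Y=Y^u$. Extend $u$, $X$ and the coefficient processes of $Y$ beyond $T$ by their values at $T$.

*Step 1: the step control.* Let $M(t)=C(1+\|X_t\|_\infty)$, with the constant of (C1). Apply Proposition 4.2 to the coefficients of $Y$ divided by $M$, with an integer $N\ge4p$ chosen below. Then $Y=\int M\,dU$.

Set $\phi(r)=u(S(r))$, and let $(X',Y')$ solve (2.1) with noise $B'$ and control $\phi$. By (a), $\phi$ is a step control for each fixed value of $\upsilon$. Conditioning on $\upsilon$ gives

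$$\mathbb E\,\xi(X')\le\overline V_k.\tag{4.4}$$

We compare $X'$ with $X$ through the intermediate processes

$$\hat Y=\int_0^\cdot M(S(r))\,d\hat U(r),\qquad\hat X=x_0+\mathcal K\hat Y.$$

Here $\mathcal K$ is the pathwise form of the Volterra integral, given in Lemma A.3.

*Step 2: comparison of $\hat X$ and $X$.* Put $\delta=(N+\ell)\epsilon^{1-2/N}$ and $\Delta=\sup_{r\le T}|S(r)-r|$. Apply (4.3) on a grid of spacing $\epsilon^2$. Taking the maximum over the grid costs a factor $C\epsilon^{-2/N}$ in $L^N$. On each cell, $S$ is monotone, and the oscillations of $U$ and $\hat U$ have $L^N$ norm at most $C\sqrt N\epsilon$. Thus, uniformly in $N$,

$$\|\hat U-U\|_{\infty,N}\lesssim\delta,\qquad\|\Delta\|_N\lesssim\epsilon\delta .$$

For $0<z<M(T)$, let $t_z=\inf\{r:M(r)>z\}$ and $t_z'=\inf\{r:M(S(r))>z\}$. Since $M$ is nondecreasing, integration by parts gives

$$Y(r)=\int_0^{M(T)}[U(r)-U(r\wedge t_z)]\,dz,\qquad\hat Y(r)=\int_0^{M(T)}[\hat U(r)-\hat U(r\wedge t'_z)]\,dz .$$

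Moreover, $|r\wedge t_z-r\wedge t_z'|\le\Delta$ for $r\le T$. Consequently,

$$\|\hat Y-Y\|_\infty\le M(T)\{2\|\hat U-U\|_\infty+w_U(\Delta)\},\qquad w_{\hat Y-Y}\le M(T)(w_U+w_{\hat U}).$$

By (A.1) and Lemma A.1, $\|w_U(\Delta)\|_{2p}\lesssim\sqrt{\epsilon\delta\ell}\le\delta$. Since $M(T)$ has bounded moments,

$$\|\hat Y-Y\|_{\infty,p}\lesssim\delta,\qquad\|w_{\hat Y-Y}(x)\|_p\lesssim\delta\wedge\sqrt{x\log(e+1/x)}.\tag{4.5}$$

For $H<\frac12$, insert this into (A.2) and split the integral at $x=\delta^2/\ell$. We obtain

$$\|\hat X-X\|_{\infty,p}\lesssim\delta^{2H}\ell^{1/2-H}.\tag{4.6}$$

For $H=\frac12$, this follows directly from (4.5).

*Step 3: comparison of $X'$ and $\hat X$.* The difference $Y'-\hat Y$ is an Itô process in the filtration of $(\upsilon,B')$. Its coefficients at time $r$ are bounded by $C\|X'_r-\hat X_r\|_\infty+R(r)$, where

$$R(r)=\sum_{f\in\{\alpha,\sigma\}}\big|f(r,\hat X_r,\phi(r))-f(S(r)\wedge T,X_{S(r)\wedge T},\phi(r))\big| .$$

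By (A.3) and Grönwall's inequality,

$$\|X'-\hat X\|_{\infty,p}\lesssim\sup_{r\le T}\|R(r)\|_p.\tag{4.7}$$

The same action occurs in both terms of $R(r)$. With $\Delta_r=|S(r)-r|$, Assumption (C1) therefore gives

$$R(r)\lesssim\|\hat X-X\|_\infty+\operatorname{osc}(X;[r-\Delta_r,r+\Delta_r])+(1+\|X\|_\infty)\Delta_r^\theta.\tag{4.8}$$

By (4.3), (A.4) and Lemma A.1, the last two terms have $L^p$ norm at most $C(N\epsilon^2)^H+C(N\epsilon^2)^\theta$. Hence

$$\|X'-X\|_{\infty,p}\lesssim\delta^{2H}\ell^{1/2-H}+(N\epsilon^2)^H+(N\epsilon^2)^\theta .$$

If $\theta\ge H$, take $N=4p\vee\lceil\ell\rceil$, so that $\delta\lesssim\epsilon\ell$. If $\theta<H$, take a fixed $N$ with $H(1-2/N)>\theta$. In both cases the right-hand side is $O(r_k)$. Now (A1) and (4.4) give $J(u)\le\overline V_k+C\|\xi\|r_k^\gamma$, which proves (4.1).

*Step 4: removal of the logarithm.* Under (P1), repeat the construction with a constant $M$ that bounds the coefficients. Take $N$ fixed, with $1-2/N>2H$ if $H<\frac12$.

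By (4.3), the increments of $\hat Y-Y=M(\hat U-U)$ over intervals of length $x$ have $L^p$ norm at most $C(\epsilon\wedge\sqrt x)$. The first inequality in (A.2) and Minkowski's inequality give

$$\sup_{t\le T}\|\hat X(t)-X(t)\|_p\lesssim\epsilon^{2H}.$$

For $H=\frac12$, this is immediate from (4.3). For $i\in\mathcal I$, (4.5) gives $\|\hat X^i-X^i\|_{\infty,p}\lesssim\delta\lesssim\epsilon^{2H}$. Thus $|\hat X-X|_t$ has $L^p$ norm $O(\epsilon^{2H})$, uniformly in $t$.

By (P1), the first term in (4.8) can be replaced by $|\hat X-X|_r$. Then (4.7) yields

$$\big\|\,|X'-X|_T\big\|_p\lesssim\epsilon^{2H}+\epsilon^{2\theta},\tag{4.9}$$

and we conclude as before.

In model (III), apply (4.9) to $(\log X,W_H)$, whose first coordinate belongs to $\mathcal I$. We have $|e^y-e^{y'}|\le(e^y+e^{y'})|y-y'|$, and $\|X^u\|_\infty$ has bounded moments because $\mu,\vartheta$ are bounded. The Cauchy–Schwarz inequality gives $\mathbb E\|X'-X\|_\infty\lesssim\epsilon^{2H}$. ∎

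### 4.2. Rates for the Euler schemes

In models (I), (II) and (III), let $(b_k,H')$ be, respectively,

$$(\epsilon,\tfrac12),\qquad(\epsilon^{2H}\ell^{H+1/2},H),\qquad(\epsilon^{2H},\tfrac12).$$

**Proposition 4.3.** *The Euler schemes satisfy $h_k\lesssim b_k+\epsilon^{2\theta}+\epsilon^{H'}$ for $m=e(k,T)$, and $h_k\lesssim b_k+\epsilon^{2\theta}$ for $m=e^+(k,T)$.*

The proof is in Section 5. Combining this with (4.2) gives our second result.

**Theorem 4.4.** *Under (A1), the Euler schemes for (I), (II) and (III) satisfy*

$$\mathcal E_k\lesssim\|\xi\|\,(a_k+\epsilon^{2\theta})^\gamma,$$

*with $a_k$ given by the last two columns of Table 1. For model (I) under (P1), the entry $\epsilon\ell$ can be replaced by $\epsilon$.*

### 4.3. Optimality of the rates

**Theorem 4.5.** *Let $\mathbb A=[-1,1]$, $\theta=1$ and $\gamma\in(0,1]$.*

*(a) In each of (I), (II) and (III), there are a system and payoffs $\xi_k$ with $\|\xi_k\|\le2$ for which the scheme with $e(k,T)$ steps satisfies $|V-V_k|\ge c\,\epsilon^{H'\gamma}$.*

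*(b) For each $H\in(0,\frac12]$, there is a fixed problem satisfying (P1) with $V-\overline V_k\ge c\,\epsilon^{2H\gamma}$. For $H=\frac12$ it is of type (I). For $H<\frac12$, the same bound holds for a fixed problem of type (III).*

*(c) There is a fixed problem of type (II) for which the scheme with any $m\ge e(k,T)$ steps satisfies $|V-V_k|\ge c\,(\epsilon^{2H}\ell^{H+1/2})^\gamma$.*

*(d) For $H<\frac12$, there are problems satisfying (A1), (C1) and (K1), with constants independent of $k$, for which $V-\overline V_k\ge c\,(\epsilon^{2H}\ell^{1/2-H})^\gamma$.*

**Remark.** By (3.1), parts (a)–(c) give the optimality claimed for Table 1. In (III), the bound $\epsilon^{2H\gamma}$ concerns the loss of the control; the value alone might converge faster. Part (d) shows that a logarithm cannot be avoided in (4.1) when $H<\frac12$. Without (P1), the best power of $\ell$ in $r_k$ lies between $\frac12-H$ and $\frac12+H$. We have not determined it.

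**Proposition 4.6.** *For every sequence $\delta_k\downarrow0$, there is a problem that satisfies all the hypotheses of the main theorem of [12], with $\gamma=1$ and $h_k\lesssim\epsilon_k$, and for which $V-V_k\ge c\,\delta_k$.*

## 5. Proof of Proposition 4.3

Write $\pi=\sup_{t\le T}(t-\bar t)$. The next lemma sharpens the order $\epsilon^{H-}$ obtained in [13].

**Lemma 5.1.** *For every $p\ge1$,*

$$\Big\|\sup_{t\le T}|B_H^k(t)-B_H(\bar t)|\Big\|_p\lesssim\epsilon^{2H}\ell^{1/2-H},\qquad\|B_H^k-B_H\|_{\infty,p}\lesssim\epsilon^{2H}\ell^{H+1/2}.\tag{5.1}$$

*Moreover, uniformly in $t\le T$, both $\|B_H^k(t)-B_H(t)\|_p$ and $\|Z^k(t)-Z(t)\|_p$ are $O(\epsilon^{2H})$.*

*Proof.* By the pathwise representation in [13, Section 2], $B_H(\bar t)$ is given by (3.2) with $B(s^+)$ and $B(\bar s)$ both replaced by $B(s)$. Put $\omega(I)=2\epsilon\wedge\operatorname{osc}(B;I)$. For $s<\bar t$,

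$$|B(s)-B(s^+)|\le\omega([s,\bar t]),\qquad|B(s)-B(\bar s)|\le\omega([0,s]).$$

Hence (2.2) gives

$$|B_H^k(t)-B_H(\bar t)|\lesssim\int_0^\infty x^{H-3/2}\{\omega([\bar t-x,\bar t])+\omega([0,x])\}\,dx.\tag{5.2}$$

The terms $K_1/s$ contribute $C\bar t^{H-1/2}\omega([0,\bar t])$, which is absorbed by the integral over $[\bar t,2\bar t]$.

Bound the braces by $4(\epsilon\wedge w_B(x))$, use (A.1), and split at $x=\epsilon^2/\ell$. This proves the first estimate in (5.1). The second follows because $\|w_{B_H}(\pi)\|_p\lesssim(\epsilon^2\ell)^H\sqrt\ell$, by (A.1) and Lemmas A.1 and A.2.

Now fix $t$. Let $\lambda=(1-H)/2$, and let $F(y)$ be the $\lambda$-Hölder seminorm of $B$ on $[t-y,t]\cap[0,T]$. Scaling gives $\|F(y)\|_{2p}\lesssim y^{1/2-\lambda}$. By Lemmas A.1 and A.2,

$$\|F(t-\bar t+\epsilon^2)\|_p\lesssim\epsilon^{1-2\lambda}.$$

So the braces in (5.2) have $L^p$ norm at most $C\epsilon(x/\epsilon^2)^\lambda$ for $x\le\epsilon^2$. They are always at most $4\epsilon$. Since $\lambda>\frac12-H$, the integral is $O(\epsilon^{2H})$ in $L^p$. The same two lemmas give $\|B_H(t)-B_H(\bar t)\|_p\lesssim\epsilon^{2H}$.

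The argument applies to each coordinate of $B$, and hence to $W_H$. Finally, (2.3) yields

$$|Z^k-Z|(t)\lesssim|W_H^k-W_H|(t)+\int_0^T|W_H^k-W_H|\,ds+(1+\|W_H\|_\infty)\pi.\qquad∎$$

**Proof of Proposition 4.3.** Fix a step control. In all three models we can write

$$X=x_0+\int b\,dt+\int g\,dB+G,\qquad\mathbb X(t)=x_0+\Gamma(\bar t)+G^k(t),\qquad\Gamma=\int\bar b\,dt+\int\bar g\,dB .$$

Here $\bar b,\bar g$ are the frozen coefficients of the scheme. The pair $(G,G^k)$ equals $\varsigma(B_H,B_H^k)$ in (II), and vanishes otherwise.

We have $|\bar b(t)|+|\bar g(t)|\lesssim1+\|\mathbb X_t\|_\infty$. The Burkholder–Davis–Gundy (BDG) and Grönwall inequalities, applied up to $T_n$ and followed by $n\to\infty$, bound all moments of $\|\mathbb X\|_\infty$ uniformly. Since the coefficients are constant on each step,

$$|\Gamma(t)-\Gamma(\bar t)|\lesssim(1+\|\mathbb X\|_\infty)(\epsilon+\pi).$$

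Also $\mathbb X_{\bar t}=\mathbb X_t$. Hence, for almost every $t$,

$$|\bar b-b|+|\bar g-g|\lesssim\|\mathbb X_t-X_t\|_\infty+(1+\|\mathbb X\|_\infty+\|X\|_\infty)\{(t-\bar t)^\theta+|Z^k(t)-Z(t)|\},$$

where the term in $Z$ occurs only in (III). Doob's and Grönwall's inequalities, with Lemmas 5.1 and A.2, give

$$\|\mathbb X-X\|_{\infty,2}\lesssim b_k+\epsilon^{2\theta}.$$

It remains to stop at $T_m$. With $R=(T-T_m)^+$,

$$\|X^{k,\phi}-X\|_\infty\le\|\mathbb X-X\|_\infty+\operatorname{osc}(X;[T-R,T]).$$

We have $\|\operatorname{osc}(X;[T-x,T])\|_p\lesssim x^{H'}$, by (A.4) in (I) and (II), and by BDG in (III). By Lemmas A.1 and A.2, the last term has expectation $O(\epsilon^{H'})$ for $m=e(k,T)$. For $m=e^+(k,T)$, its expectation is $O(\epsilon^{2H'})=O(b_k)$. ∎

## 6. Proofs of Theorem 4.5 and Proposition 4.6

Below, $\kappa>0$ is a small constant. The number $n_T$ of skeleton times in $[0,T]$ satisfies $\mathbb En_T\lesssim\epsilon^{-2}$, by the elementary renewal theorem.

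### 6.1. Proof of (a)

Take the uncontrolled states $B$, $B_H$ and $\exp(B^1(t)-t/2)$ in the three models, and set

$$\xi_k(x)=\big[(\kappa\epsilon^{H'}-|x(T)-x(T-\epsilon)|)^+\big]^\gamma .$$

By the central limit theorem, $\mathbb P(T_{e(k,T)}<T-\epsilon)\ge2c_0$ for some $c_0>0$. On this event the scheme is constant on $[T-\epsilon,T]$. So $V_k\ge2c_0(\kappa\epsilon^{H'})^\gamma$.

On the other hand, $\epsilon^{-H'}(X(T)-X(T-\epsilon))$ converges in law to a variable without atoms. For small $\kappa$, therefore, $V\le c_0(\kappa\epsilon^{H'})^\gamma$. ∎

### 6.2. Proof of (b)

Let $Z$ be $B$, $B_H$, or the process (2.3). Put $\psi(z)=\operatorname{dist}(z,2\mathbb Z)$ and $\delta=\kappa\epsilon^2$.

For $t\in[T/2,T]$, the law of $Z(t)$ given $\mathcal F_{t-\delta}$ is Gaussian, with standard deviation in $[c\delta^H,1]$. This follows from $K_H\ge K_1$; the drift in (III) changes the standard deviation by $O(\delta)$. Since $\psi$ is periodic with slopes $\pm1$, there is $c_1>0$ such that every $\mathcal F_{t-\delta}$-measurable variable $A$ satisfies

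$$\mathbb P(|A-\psi(Z(t))|\le c_1\delta^H)\le\tfrac14.$$

A step control satisfies $\phi(t)=\phi(t-\delta)$ unless $[t-\delta,t)$ contains a skeleton time. For small $\kappa$, these exceptional $t\in[T/2,T]$ have expected measure at most $\delta\,\mathbb En_T\le T/8$. Hence the set

$$\{t\in[T/2,T]:|\phi(t)-\psi(Z(t))|>c_1\delta^H\}$$

has expected measure at least $T/4$. Its measure is then at least $T/8$ with probability at least $\frac13$.

For the first assertion, take $X^1=\int|u-\psi(X^2)|\,dt$, let $X^2$ be $B$ or $B_H$, and set $\xi(x)=-|x^1(T)|^\gamma$. The control $u=\psi(X^2)$ gives $V=0$. Every step control has $J(\phi)\le-c\delta^{H\gamma}$.

For (III), take $x_0=1$, $\mu=0$, $\vartheta(z,a)=a-\psi(z)$ and $\xi(x)=-\|x-1\|_\infty^\gamma$. Again $V=0$. For a step control, either $\mathbb P(\|X-1\|_\infty>\frac12)\ge\frac16$, or $\langle X\rangle_T\ge c\delta^{2H}$ with probability at least $\frac16$. In both cases $J(\phi)\le-c\delta^{H\gamma}$. In the second case this is the lower BDG inequality, which holds for continuous martingales and every positive exponent. ∎

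### 6.3. Proof of (c)

Take $X=B_H$ and $\xi(x)=\sup_{t\le T}|x(t)-x(t-)|^\gamma$, so that $V=0$. Put $h=\kappa\epsilon^2\ell$.

Let $f$ be the continuous function on $[0,h]$ with $f(0)=0$, slope $3/\epsilon$ on $[0,\epsilon^2]\cup[h-\epsilon^2,h]$, and slope zero elsewhere. Define

$$E_t=\Big\{\sup_{x\le h}|B(t+x)-B(t)-f(x)|<\epsilon/4\Big\}.$$

Since $\int(f')^2=18$, the Cameron–Martin formula and the Brownian small ball estimate give $\mathbb P(E_t)\ge c\,e^{-Ch/\epsilon^2}$. This is at least $\epsilon^{1/4}$ for small $\kappa$.

On $E_t$, each of $[t,t+\epsilon^2]$ and $[t+h-\epsilon^2,t+h]$ contains a skeleton time. At most $12$ steps separate these two times, because $f$ must grow by at least $\epsilon/2$ during each step. Thus, for $t+h\le3T/4$,

$$|B_H(t+h)-B_H(t)|\le12\,\mathcal J+2w_{B_H}(\epsilon^2)\quad\text{on }E_t,\tag{6.1}$$

where $\mathcal J=\max\{|B_H(T_n)-B_H(T_{n-1})|:T_n\le3T/4\}$.

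For $t\ge T/2$, the increment $B_H(t+h)-B_H(t)$ contains the centered Gaussian term

$$\int_{t-h}^t[K_H(t+h,s)-K_H(t,s)]\,dB(s).$$

Its standard deviation is at least $ch^H$, because $\partial_tK_H=c_H(H-\frac12)(t/s)^{H-1/2}(t-s)^{H-3/2}$. It is independent of the remainder of the increment, $E_t$ and $\mathcal F_{t-h}$ taken together. For a small $c_1>0$, it follows that

$$\mathbb P\big(E_t,\ |B_H(t+h)-B_H(t)|\ge c_1h^H\sqrt\ell\ \big|\ \mathcal F_{t-h}\big)\ge\epsilon^{1/2}.$$

Apply this successively at $t=T/2+2ih$, for $1\le i\le1/\epsilon$. With probability tending to one, at least one of these events occurs.

By (A.1), $\mathbb Ew_{B_H}(\epsilon^2)=o(h^H\sqrt\ell)$. So (6.1) gives $\mathcal J\ge c\,h^H\sqrt\ell$ with probability tending to one. By the first estimate in (5.1), replacing $B_H$ by $B_H^k$ changes $\mathcal J$ by $o(h^H\sqrt\ell)$ in $L^1$. Since $\mathbb P(T_m\ge3T/4)\to1$, we obtain $V_k\ge c\,(h^H\sqrt\ell)^\gamma$. ∎

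### 6.4. Proof of (d)

Put $\delta=\epsilon^2/(6\ell)$ and $K_0(x)=x^{H-1/2}[(1-x/\delta)^+]^2$. The kernel $K_0(t-s)$ satisfies (K1) uniformly in $k$. Take $d=1$ and

$$X^1(t)=\int_0^tK_0(t-s)u(s)\,dB(s),\qquad X^2(t)=\int_0^tK_0(t-s)\,dB(s),$$

$$\xi(x)=-\max_{1\le i\le T/\delta}|x^1(i\delta)-(-1)^ix^2(i\delta)|^\gamma .$$

The control equal to $(-1)^i$ on the window $((i-1)\delta,i\delta]$ gives $V=0$.

The variables $G_i=X^2(i\delta)$ are independent centered Gaussians with variance $c\delta^{2H}$, and $G_i$ depends only on the increments of $B$ in window $i$. If a control is constant on the union of windows $i$ and $i+1$, then $-\xi(X)\ge(|G_i|\wedge|G_{i+1}|)^\gamma$.

Given $\mathcal F_{T_n}$, consider the first two complete windows after $T_n$. With conditional probability at least $\epsilon^{1/2}$, both corresponding variables exceed $\kappa\delta^H\sqrt\ell$ in modulus. Also,

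$$\mathbb P(\tau_{n+1}\le3\delta)\le2e^{-\epsilon^2/(6\delta)}=2\epsilon.$$

So, with conditional probability at least $\epsilon^{1/2}/2$, both variables are large and both windows lie within one skeleton step. This event is $\mathcal F_{T_{n+1}}$-measurable.

With probability tending to one, it occurs during one of the first $\lfloor1/\epsilon\rfloor$ steps, and these steps end before $T$. Hence $\overline V_k\le-c(\delta^H\sqrt\ell)^\gamma$. ∎

### 6.5. Proof of Proposition 4.6

We may assume $\delta_k\ge\sqrt{\epsilon_k}$. Let $\varphi(t)=\sum_{j\ge1}2^{-j}\cos(\omega_jt)$, with strictly increasing frequencies $\omega_j\in(2\pi/T)\mathbb N$. Take $\mathbb A=[-1,1]$ and

$$X^u(t)=\int_0^t|u-\varphi|\,ds,\qquad\xi(x)=-|x(T)|,\qquad X^{k,\phi}(t)=X^\phi(\bar t\wedge T_{e(k,T)}).$$

The map $u\mapsto X^u$ is Lipschitz from $L^2$ to the supremum norm. Each jump of $X^{k,\phi}$ is a Borel function of the skeleton times and the current action. The payoff is Lipschitz and bounded above, and $h_k\lesssim\epsilon_k$ by Lemma A.2. Thus the hypotheses of [12] hold. The control $u=\varphi$ gives $V=0$.

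For a step control, $|\int_0^T\phi\cos(\omega_jt)\,dt|\le2(n_T+1)/\omega_j$. Testing $\varphi-\phi$ against $\cos(\omega_jt)$ gives

$$\mathbb EX^\phi(T)\ge2^{-j}T/2-C\epsilon_k^{-2}/\omega_j .$$

Choose $\omega_j$ so large that the last term is at most $2^{-j}T/4$ for each of the finitely many $k$ with $\delta_k>2^{-j-1}$. Given $k$, choose $j$ with $2^{-j-1}<\delta_k\le2^{-j}$. Then $V-V_k\ge T\delta_k/4-C\epsilon_k$. ∎

## Appendix A. Auxiliary estimates

We use the standard modulus estimate

$$\|w_U(x)\|_p\le C_p\,x^{H}\sqrt{\log(e+1/x)},\qquad x>0.\tag{A.1}$$

It holds for FBM, by Dudley's entropy bound. It holds with $H=\frac12$ for Itô processes with bounded coefficients [4].

**Lemma A.1.** *Let $F\ge0$ be a random nondecreasing function, and let $R\ge0$ be a random variable with $\|R\|_{2p}\le\delta$. Suppose that $\|F(x)\|_{2p}\le Ax^h$ for $x\ge\delta$, where $0\le h\le\frac12$. Then $\|F(R)\|_p\le CA\delta^h$.*

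*Proof.* We have $F(R)\le F(\delta)+\sum_{j\ge1}F(2^j\delta)\mathbf 1_{\{R>2^{j-1}\delta\}}$. By the Cauchy–Schwarz and Markov inequalities, the $j$-th term has $L^p$ norm at most $A(2^j\delta)^h2^{1-j}$. ∎

**Lemma A.2.** *For every $p\ge1$ and $t\le T$,*

$$\|t-\bar t\|_p\lesssim\epsilon^2,\qquad\Big\|\sup_{s\le T}(s-\bar s)\Big\|_p\lesssim\epsilon^2\ell,$$

$$\|(T-T_{e(k,T)})^+\|_p\lesssim\epsilon,\qquad\|(T-T_{e^+(k,T)})^+\|_p\lesssim\epsilon^2 .$$

*Proof.* If $t-\bar t>x$, then $B$ oscillates by at most $2\epsilon$ on $[t-x,t]$. This has probability at most $Ce^{-cx/\epsilon^2}$, which gives the first bound. A union bound over a grid of spacing $\epsilon^2$ gives the second.

The inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$, with Chernoff's bound, gives

$$\mathbb P(T_m\le\mathbb ET_m-x)\le e^{-cx^2/\epsilon^2}\qquad\text{for }m\lesssim\epsilon^{-2}.$$

The last two bounds follow, since $\mathbb ET_{e(k,T)}\ge T$ and $\mathbb ET_{e^+(k,T)}\ge T+\chi\epsilon\ell$. ∎

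For $H=\frac12$, set $\mathcal Ky=Ky$. For $H<\frac12$, and for $y$ Hölder continuous of order $(1-H)/2$ with $y(0)=0$, set

$$\mathcal Ky(t)=K(t,\tfrac t2)y(t)-\int_0^{t/2}\partial_sK(t,s)y(s)\,ds+\int_{t/2}^t\partial_sK(t,s)[y(t)-y(s)]\,ds .$$

**Lemma A.3.** *Assume (K1). If $H<\frac12$, then*

$$|\mathcal Ky(t)|\lesssim t^{H-\frac12}|y(t)|+\int_0^{t/2}x^{H-\frac32}\{|y(x)|+|y(t)-y(t-x)|\}\,dx\lesssim\int_0^\infty x^{H-\frac32}w_y(x)\,dx.\tag{A.2}$$

*Let $p>4/H$ and $y=\int b\,dt+\int g\,dB$, with $b,g\in L^p(dt\otimes\mathbb P)$. Then $\mathcal Ky$ is a continuous version of $\int_0^tK(t,s)\,dy(s)$, and*

$$\mathbb E\|(\mathcal Ky)_t\|_\infty^p\lesssim\int_0^t\mathbb E(|b|^p+|g|^p)\,ds.\tag{A.3}$$

*Under (C1), equation (2.1) has a unique solution. For every $p\ge1$,*

$$\|X^u\|_{\infty,p}\lesssim1,\qquad\|\operatorname{osc}(X^u;[t-x,t+x])\|_p\lesssim x^H.\tag{A.4}$$

*These statements hold in any filtration for which $B$ is a Brownian motion.*

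*Proof.* Estimate (A.2) follows directly from (K1). It bounds $\|(\mathcal Ky)_t\|_\infty$ by a constant times the $(1-H)/2$-Hölder seminorm of $y$ on $[0,t]$. The function $\mathcal Ky$ is continuous for Lipschitz $y$, by the first condition in (K1). The general case follows by approximation in a slightly weaker Hölder norm.

For an Itô process, BDG and Hölder's inequality give

$$\mathbb E|y(s)-y(s')|^p\lesssim|s-s'|^{p/2-1}\int_0^t\mathbb E(|b|^p+|g|^p)\,dr,\qquad s,s'\le t.$$

Since $\frac12-\frac2p>\frac{1-H}2$, Kolmogorov's criterion proves (A.3). Integration by parts on $(0,t/2]$ and $[t/2,t)$ identifies $\mathcal Ky(t)$ with the Itô integral. The terms at the singular endpoints vanish by Hölder continuity.

Picard iteration and Grönwall's inequality, based on (A.3), give well-posedness and the moment bound. Finally, (K1) and BDG give $\|X^u(t)-X^u(t')\|_p\lesssim|t-t'|^H$. Kolmogorov's criterion then yields the oscillation bound. ∎

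## Appendix B. Construction of the coupling

By Brownian scaling we may take $\epsilon=1$. The drift then becomes $\epsilon b$, which is still bounded by one. Add a coordinate with $b^0=1$ and $g^0=0$, so that $U^0(t)=t$, and let $q$ denote the enlarged dimension. Constants in this appendix depend only on $q$ and $d$.

Let $\nu$ be the law of $\zeta=(\tau,\eta)$, where $\eta=B(\tau)$. For a pair $c=(b,g)$ with entries bounded by one, define

$$j_c(\zeta)=b\tau+g\eta,\qquad\mathcal L_cf=-b\cdot\nabla f+\tfrac12\operatorname{tr}(gg^\top\nabla^2f).$$

**Lemma B.1.** *For every integer $\bar N\ge2$, there are a smooth positive probability density $\rho$ on $\mathbb R^q$ and functions $\rho_c(x)$, jointly Borel in $(c,x)$, such that*

$$\int|x|^{\bar N}\rho\,dx\le(C\bar N)^{\bar N},\qquad|\nabla\rho|+|\nabla^2\rho|\le C\rho,\qquad\tfrac12\rho\le\rho_c\le\tfrac32\rho,$$

*and*

$$\int\rho_c(x-j_c(\zeta))\,\nu(d\zeta)-\rho_c(x)=\chi\,\mathcal L_c\rho(x).\tag{B.1}$$

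*Proof.* The function

$$\Phi(z)=\frac{\cosh1-\cos z}{1+z^2}$$

is entire, and $|\Phi(z)|\le Ce^{|\operatorname{Im}z|}/(1+|z|^2)$. On the real line, $\frac12\le(1+y^2)\Phi(y)\le3$. Cauchy's estimate on the circle $|z-y|=n$ therefore gives $|\Phi^{(n)}(y)|\le C_0^n\Phi(y)$ for all $n\ge1$, with an absolute constant $C_0$.

For a small $a>0$, to be fixed, let

$$\rho(x)\propto\prod_{i}\Phi\Big(\frac{a\,x_i}{C_0\bar N}\Big)^{\bar N}.$$

Let $\mathcal B_A$ be the class of smooth functions with $|\partial^{\mathbf n}f|\le Aa^{|\mathbf n|}\rho$ for every multi-index $\mathbf n$. Leibniz's rule gives $\rho\in\mathcal B_1$. The moment bound follows from $\int|y|^{\bar N}\Phi^{\bar N}dy\le C^{\bar N}$ and $\int\Phi^{\bar N}dy\ge4^{-\bar N}$.

If $f\in\mathcal B_A$, then $f$ and its derivatives equal their Taylor series everywhere. Hence, with $|y|_1=\sum_i|y_i|$,

$$f(\cdot-y)-f\in\mathcal B_{A(e^{a|y|_1}-1)}.$$

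Define the probability measure $G_c$ by

$$\int f\,dG_c=\chi^{-1}\,\mathbb E\int_0^\tau f(bt+gB(t))\,dt.$$

Since $\tau$ has an exponential moment, we can fix $a=a(q,d)$ so that

$$\int(e^{a|y|_1}-1)\,G_c(dy)\le\chi^{-1}\,\mathbb E\big[\tau(e^{aq(\tau+d)}-1)\big]\le\tfrac13\qquad\text{for all }c.$$

The operator $Q_cf=f-G_c*f$ then maps $\mathcal B_A$ into $\mathcal B_{A/3}$. Set $\rho_c=\sum_{n\ge0}Q_c^n\rho$. The series converges together with all its derivatives, and

$$|\rho_c-\rho|\le\rho/2,\qquad G_c*\rho_c=\rho.$$

By Dynkin's formula, the left side of (B.1) equals $\chi\,G_c*\mathcal L_c\rho_c=\chi\,\mathcal L_c\rho$. ∎

**Proof of Proposition 4.2.** Use Lemma B.1 with $\bar N=4N$, and write $c_t=(b(t),g(t))$.

*Step 1: a change of measure.* On a canonical space, let $\mathbb P_0$ make the following three objects independent:

- the Brownian motion $B$;
- a variable $D_0$ with density $\rho$;
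- a Poisson point process $(S_n,\zeta_n)$ with intensity $\chi^{-1}dt\,\nu(d\zeta)$.

Let $(\mathcal G_t)$ be their joint filtration, and let $n_t$ count the points up to time $t$. Define

$$\tilde U(t)=\sum_{S_n\le t}j_{c_{S_n}}(\zeta_n),\qquad D_t=D_0+\tilde U(t)-U(t),\qquad\lambda_t=\frac{\rho_{c_t}(D_{t-})}{\rho(D_{t-})}\in[\tfrac12,\tfrac32].$$

Let $L_0=1$ and

$$dL_t=L_{t-}\big\{-\nabla\log\rho(D_{t-})^\top g(t)\,dB(t)+(\lambda_t-1)(dn_t-\chi^{-1}dt)\big\}.$$

The integrands in braces are bounded, so $L$ is a positive martingale. By Kolmogorov's extension theorem, there is a probability $\mathbb P$ with density $L_t$ on $\mathcal G_t$ for every $t$.

*Step 2: the laws of $B$ and $D_t$.* We claim that, for bounded Borel $f$,

$$\mathbb E_0[L_tf(D_t)\mid B]=\int f\rho\,dx.\tag{B.2}$$

Between jumps, Itô's formula gives $d\rho(D)=-\nabla\rho(D)^\top g\,dB+\mathcal L_{c_t}\rho(D)\,dt$. Thus the continuous stochastic exponential in $L_t$ equals

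$$\frac{\rho(D_t)}{\rho(D_0)}\prod_{S_n\le t}\frac{\rho(D_{S_n-})}{\rho(D_{S_n})}\,\exp\Big(-\int_0^t\frac{\mathcal L_{c_r}\rho}{\rho}(D_r)\,dr\Big).$$

Put $\Lambda_r(x,\zeta)=\rho_{c_r}(x-j_{c_r}(\zeta))/\rho(x)$. By (B.1),

$$\int\Lambda_r(x,\zeta)\,\nu(d\zeta)=\frac{\rho_{c_r}(x)+\chi\mathcal L_{c_r}\rho(x)}{\rho(x)}\le C.\tag{B.3}$$

Multiply by the jump exponential $\prod_{S_n\le t}\lambda_{S_n}\exp(-\chi^{-1}\int_0^t(\lambda_r-1)\,dr)$. This gives $L_t=\rho(D_t)\,\Pi_t/\rho(D_0)$, where

$$\Pi_t=\prod_{S_n\le t}\Lambda_{S_n}(D_{S_n},\zeta_n)\,\exp\Big(-\chi^{-1}\int_0^t\!\!\int\{\Lambda_r(D_r,\zeta)-1\}\,\nu(d\zeta)\,dr\Big).$$

Condition on $B$ and integrate over $D_0$. Its density cancels the denominator $\rho(D_0)$. Next change variables from $D_0$ to $x=D_t$. This is a translation, because the jumps do not depend on $D_0$. The left side of (B.2) becomes

$$\int f(x)\rho(x)\,\mathbb E_0[\Pi_t(x)\mid B]\,dx,$$

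where $\Pi_t(x)$ is computed from

$$D_r=x+U(t)-U(r)-\sum_{r<S_n\le t}j_{c_{S_n}}(\zeta_n).$$

For fixed $B$ and $x$, this expression depends only on the points strictly after $r$. It is therefore predictable for the time-reversed point process, which is again Poisson. So $\Pi_t(x)$ is the Girsanov density that multiplies the intensity of the reversed process by $\Lambda$. The new total intensity is bounded by (B.3), so this density has mean one. This proves (B.2).

It follows that, under $\mathbb P$, the process $B$ has Wiener law and every $D_t$ has density $\rho$. In particular,

$$\|\tilde U(t)-U(t)\|_{\bar N}=\|D_t-D_0\|_{\bar N}\le CN,\qquad t\ge0.\tag{B.4}$$

*Step 3: the second Brownian motion.* By Girsanov's theorem for random measures [5, Section III.3], the point process has compensator $\chi^{-1}\lambda_t\,dt\,\nu(d\zeta)$ under $\mathbb P$. Hence the $S_n$ are finite and tend to infinity. Also, $\zeta_n$ has law $\nu$ and is independent of $\mathcal G_{S_n-}$. In particular, with $\Theta_n=(S_n,B_{S_n})$, it is independent of $(\Theta_1,\zeta_1,\dots,\zeta_{n-1},\Theta_n)$.

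A regular conditional law on a Polish space can be sampled by a Borel function of the conditioning variables and an independent uniform variable [7, Theorem 6.10]. We may therefore realize the whole sequence $(\Theta_n,\zeta_n)$ as follows. Take the $\zeta_n$ to be the skeleton increments of a Brownian motion $B'$. Split an independent uniform variable $\upsilon$ into a sequence of independent uniform variables, and use them to sample each $\Theta_n$ given its predecessors. The $\Theta_n$ determine $B$.

This proves (a). It preserves (B.4), and it gives $\hat U(T_n')=\tilde U(S_n)$.

*Step 4: the estimates.* For $r>0$, we have $S(r)\le t$ if and only if $\tilde U^0(t)\ge r$. Apply the time coordinate of (B.4) at $t=r\pm x$. Markov's inequality gives

$$\mathbb P(|S(r)-r|>x)\le(CN/x)^{4N}.\tag{B.5}$$

Hence $\|S(r)-r\|_N\le CN$.

For integers $i\ge0$, let $\Sigma_i=\sum_{i<S_n\le i+1}(1+\tau_n)$. The intensity is bounded and $\tau$ has an exponential moment. So $\mathbb Ee^{a'\Sigma_i}\le C$ for some $a'>0$, and $\|\Sigma_i\|_{2N}\le CN$.

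During step $n$, the process $\hat U$ moves by at most $C(1+\tau_n)$. On the event $\{i<S(r)\le i+1\}$, therefore,

$$|\hat U(r)-U(r)|\le R_i:=C\Sigma_i+|\tilde U(i)-U(i)|+|U(i)-U(r)| .$$

By (B.4) and the boundedness of $b,g$, we have $\|R_i\|_{2N}\le C(N+|i-r|)$. The Cauchy–Schwarz inequality and (B.5) now give

$$\mathbb E|\hat U(r)-U(r)|^N\le\sum_{i\ge0}C^N(N+|i-r|)^N\min\Big\{1,\frac{CN}{|i-r|}\Big\}^{2N}\le(CN)^{N+1}.$$

Taking $N$-th roots and undoing the scaling proves (4.3). ∎
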